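\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}_1}
\newcommand{\h}{\mathfrak{h}_1}
\newcommand{\m}{\mathfrak{m}}
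\newcommand{\z}{\mathsf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}

\numberwithin{equation}{section}

\title[Elementary construction of quotients $G/H$]
{An elementary construction of quotients $G/H$\\ of algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field of characteristic $\ne 2$, Masuoka and Takahashi \cite{MT}
constructed the quotient of an affine algebraic supergroup $\bG$ by a closed
sub-supergroup $\bH$ as a superscheme on the topological space of the ordinary
quotient $G/H$, and they described its structure sheaf. We give a short proof
of their theorem, the description included. Over an affine open subset of
$G/H$, each point of $\bG$ is uniquely a product of three factors, and the
quotient morphism is read off from this factorization. Beyond the foundations
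of superschemes, the proof assumes only the existence of $G/H$.
\end{abstract}

\maketitle

\noindent
{\sc Key Words:} affine algebraic supergroup, quotient, split superscheme,
faisceau

\medskip
\noindent
{\sc Mathematics Subject Classification (2020):} 14L15, 14M17, 14M30

\section{Introduction}\label{sec:intro}

The base field $\Bbbk$ is subject only to the condition
$\operatorname{char}\Bbbk\ne 2$, and $\ot$ stands for $\ot_{\Bbbk}$. Algebras
are commutative and superalgebras are super-commutative. Nothing is assumed to
be smooth, reduced or connected.

\subsection{The quotient problem}\label{intro1}
Let $\bG=\Spec\bC$ be an affine algebraic supergroup and $\bH=\Spec\bD$ a closed
sub-supergroup. The associated algebraic groups $G\supset H$ have a quotient
$\pi:G\to G/H$ in the category of schemes. Brundan \cite{B} formulated the
properties which representation theory requires of a quotient $\bG/\bH$, and
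Masuoka and Zubkov \cite{MZ1} proved that the faisceau $\bG\tilde{/}\bH$ is a
Noetherian superscheme. Masuoka and Takahashi \cite[Theorem 4.12]{MT} then
obtained a sharper result: $\bG/\bH$ has the underlying space $|G/H|$, and over
each affine open $U\subset G/H$ it is the spectrum of
$\cO_{\bG}(\pi^{-1}(U))^{co\bD}$. Their proof also identifies this superalgebra
with an exterior algebra \cite[Remark 4.13]{MT}. These are the statements to be
reproved here.

\subsection{Earlier proofs}\label{intro2}
The argument of \cite{MT} rests on three results of Hopf algebra theory:
\begin{itemize}
\item[(a)] the tensor product decomposition of Hopf superalgebras
\cite[Theorem 4.5]{M1};
\item[(b)] Doi's Maschke-type theorem for Hopf modules \cite{D};
\item[(c)] the super-analogue of Oberst's affinity criterion
\cite[Theorem 7.1]{MZ1}, which is deduced by bosonization from Schneider's
theorem \cite{S}.
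\end{itemize}
The local quotients are then glued by comparing stalks, after the auxiliary
choices have been made compatible.

There are other approaches under additional hypotheses. Over the complex
numbers, Fioresi, Kwok and Taylor \cite{FKT} realize $\bG/\bH$ as an orbit in a
super-Grassmannian. For smooth $\bG$ and $\bH$, existence follows from a theorem
on free actions which Masuoka, Oe and Takahashi \cite[Theorem 1.8]{MOT} prove by
Hopf--Galois theory. Over an algebraically closed field of positive
characteristic, Coulembier and Sherman \cite{CS} use Frobenius kernels to
construct quotients in a large class of tensor categories. In another
direction, Masuoka and Zubkov \cite[Theorem 14.1]{MZ2} treat non-affine
supergroups by means of Harish-Chandra pairs. Masuoka's recent preprint
\cite{M2}, which we have seen only in part, considers in its Section 8 the
quotient in the setting of graded manifolds, by way of an equivariant splitting
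of an exact sequence.

\subsection{Main result and method}\label{intro3}
Let $\g\supset\h$ be the odd components of the Lie superalgebras of
$\bG\supset\bH$. The subspaces $\Ad(x)\h\subset\g$ form a vector bundle on
$G/H$, which has a complement $M$ over any affine open subset $U$. Our key
result, Proposition \ref{prop:key}, says that a point of $\bG$ lying over $U$
has a unique expression
\begin{equation}\label{eq:intro}
e_{\bG}(v)\;x\;e_{\bH}(w).
\end{equation}
Here $x$ is a point of $\pi^{-1}(U)\subset G$, the odd vector $v$ lies in the
fiber of $M$ at $\pi(x)$, the odd vector $w$ lies in $\h$, and $e_{\bG}$,
$e_{\bH}$ are crude substitutes for the exponential maps. It suffices to check
this on superalgebras in which all products of two odd elements vanish, and
there it amounts to the equality $\g=M\oplus\Ad(x)\h$. The quotient morphism
sends \eqref{eq:intro} to $(v,\pi(x))$. The main theorem,
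Theorem \ref{thm:main}, follows.

None of (a)--(c) is needed. The decomposition (a), for algebraic supergroups,
comes out as the case $\bG=\bH$ of \eqref{eq:intro}. In place of (b) we split a
surjection onto a projective module. In place of (c) we observe that the cosets
of $\bH$ are visible in \eqref{eq:intro}. Finally, the structure sheaf is
defined globally from the start, so that different choices of $M$ need never be
compared.

Several ideas are borrowed. From \cite{MT} come the plan of working over affine
open subsets of $G/H$, the use of a splitting in the odd directions, and the
passage to associated graded algebras. In particular, our choice of $M$
corresponds to Lemmas 4.4 and 4.6 there, and our Proposition \ref{prop:key}
takes over the role of Proposition 4.8 there. The ordered products which define
$e_{\bG}$ appear in the work of Fioresi and Gavarini \cite{FG}, Gavarini
\cite{G}, and Masuoka and Shibata \cite{MS}. Lemma \ref{lem:criterion} is an
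algebraic variant of the inverse function theorem for supermanifolds, and its
use imitates the classical construction of charts on a homogeneous space of a
Lie group.

Sections \ref{sec:schemes} and \ref{sec:groups} are preliminary, and each
contains one lemma. The construction is carried out in Section \ref{sec:main}.

\section{Superschemes and their points}\label{sec:schemes}

In this section we fix notation and prove a criterion for a morphism to be an
isomorphism.

\subsection{Superschemes and faisceaux}\label{subsec:faisceaux}
For a superscheme $\bX$ and a superalgebra $\bT=\bT_0\oplus\bT_1$, we write
$\bX(\bT)$ for the set of morphisms $\Spec\bT\to\bX$. Let
$\cI_{\bX}\subset\cO_{\bX}$ be the ideal generated by the odd sections. It
defines the \emph{associated scheme} $X\subset\bX$, which has the same
underlying space as $\bX$ and satisfies $X(\bT)=X(\bT_0)=\bX(\bT_0)$. Passage to
the associated scheme therefore preserves products. We call $\bX$
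\emph{algebraic} if it has a finite open covering by spectra of finitely
generated superalgebras. Then $\bX$ is Noetherian, and $\cI_{\bX}$ is nilpotent
because odd elements have square zero.

As usual, \emph{fppf} means faithfully flat and finitely presented. A
set-valued functor on superalgebras is a \emph{faisceau} (resp., a
\emph{faisceau dur}) if it preserves finite products and satisfies the sheaf
condition for fppf (resp., faithfully flat) maps. We use three foundational
facts, none of which concerns groups.
\begin{itemize}
\item[(F1)] Through $\bX\mapsto\bX(-)$, the superschemes form a full subcategory
of the faisceaux dur, and hence of the faisceaux
\cite[Theorem 5.14, Proposition 5.15]{MZ1}.
\item[(F2)] If $\bB\to\bA$ is faithfully flat, then
$\bB\to\bA\rightrightarrows\bA\ot_{\bB}\bA$ is an equalizer diagram. This is
(F1) for the affine superspace of dimension $1|1$.
\item[(F3)] Let $\mathfrak{F}'$ be a sub-functor of a faisceau $\mathfrak{F}$.
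Suppose that each element of each $\mathfrak{F}(\bT)$ is sent into
$\mathfrak{F}'(\bT')$ by some fppf map $\bT\to\bT'$. Then $\mathfrak{F}$ is the
faisceau associated with $\mathfrak{F}'$. This is the usual description of
sheafification.
\end{itemize}

\subsection{Split superschemes}\label{subsec:split}
A superscheme $\bE$ is \emph{split} if $\cO_{\bE}\simeq\wedge_{\cO_E}(\cM)$ for a
locally free $\cO_E$-module $\cM$ of finite rank, placed in odd degree. For
example, a finitely generated projective module $M$ over an algebra $B$, with
dual $M^*$, gives the split superscheme
\[ \Pi M:=\Spec\wedge_B(M^*) \]
over $\Spec B$. By the universal property of the exterior algebra, its
$\bT$-points are the pairs
\[ (v,u),\qquad u\in(\Spec B)(\bT_0),\quad v\in M\ot_u\bT_1, \]
where $\ot_u$ is the tensor product over $B$ taken along $u:B\to\bT_0$. For
$B=\Bbbk$ we have simply $(\Pi M)(\bT)=M\ot\bT_1$.

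\subsection{An isomorphism criterion}\label{subsec:criterion}
We say that a superalgebra $\bT$ is \emph{of first order} if $\bT_1\bT_1=0$.

\begin{lemma}\label{lem:criterion}
Let $f:\bE\to\bX$ be a morphism of algebraic superschemes, with $\bE$ split. If
$\bE(\bT)\to\bX(\bT)$ is bijective for all $\bT$ of first order, then $f$ is an
isomorphism.
\end{lemma}

\begin{proof}
Let $\bX'\subset\bX$ and $\bE'\subset\bE$ be the closed sub-superschemes defined
by $\cI_{\bX}^2$ and $\cI_{\bE}^2$. For $\bT$ of first order they have the same
$\bT$-points as $\bX$ and $\bE$. Moreover, their affine open sub-superschemes
are spectra of superalgebras of first order. Hence $f':\bE'\to\bX'$ is an
isomorphism by Yoneda's argument: the inclusions of the affine open
sub-superschemes of $\bX'$ lift uniquely to $\bE'$, and the lifts glue to an
inverse.

In particular $f$ is a homeomorphism, and it remains to consider the maps of
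stalks. Such a map has the form $\varphi:\bA\to\wedge_R(N)$, where $N$ is a free
module of finite rank over an algebra $R$. Put $I=(\bA_1)$. Since $f'$ is an
isomorphism, $\varphi$ induces $\bA/I\simeq R$ and $I/I^2\simeq N$. Therefore the
composite
\[
\wedge_{\bA/I}(I/I^2)\longrightarrow\bigoplus_{n\ge0}I^n/I^{n+1}
\xrightarrow{\ \gr\varphi\ }\wedge_R(N)
\]
is bijective. The first arrow is surjective, so $\gr\varphi$ is bijective. Both
filtrations are finite, so $\varphi$ is bijective.
\end{proof}

Only the source is required to be split. This is why we shall need no prior
knowledge of the structure sheaf of $\bG$.

\section{Affine supergroups to first order}\label{sec:groups}

Let $\bG=\Spec\bC$ be an affine algebraic supergroup, that is, let $\bC$ be a
finitely generated Hopf superalgebra. Its counit is denoted by $\varepsilon$,
and we put $\m=\operatorname{Ker}\varepsilon$. The associated scheme $G$ is an
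affine algebraic group, and $G(\bT)=\bG(\bT_0)$ is a subgroup of $\bG(\bT)$.

\subsection{Points of first order}\label{subsec:first}
The odd component $\g$ of the Lie superalgebra of $\bG$ is the dual of
$(\m/\m^2)_1$. We treat it as an ordinary vector space, consisting of the linear
forms on $\bC$ which vanish on $\bC_0+\m^2$. For an algebra $R$, conjugation by
$x\in G(R)$ induces an automorphism of $(\m/\m^2)_1\ot R$. Its transpose is the
adjoint action $\Ad(x)$ on $\g\ot R$.

Let $\bT$ be of first order. The projection $\bT\to\bT_0$ is then a superalgebra
map, so it gives a retraction $\bG(\bT)\to G(\bT)$ of groups. As $\bT_1$ is an
ideal of square zero, the kernel consists of the maps $\varepsilon+z:\bC\to\bT$
with $z\in\g\ot\bT_1$. Thus each element of $\bG(\bT)$ is uniquely of the form
\begin{equation}\label{eq:semidirect}
(\varepsilon+z)\,x,\qquad z\in\g\ot\bT_1,\quad x\in G(\bT).
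\end{equation}
From $\bT_1\bT_1=0$ and from the definition of $\Ad$, respectively, we have
\begin{equation}\label{eq:rules}
(\varepsilon+z)(\varepsilon+z')=\varepsilon+z+z',\qquad
x\,(\varepsilon+z)\,x^{-1}=\varepsilon+\Ad(x)z
\end{equation}
in the group $\bG(\bT)$.

All of this is functorial in $\bG$. For a closed sub-supergroup $\bH$, we get an
$\Ad(H)$-stable subspace $\h\subset\g$, and for $w\in\h\ot\bT_1$ the symbol
$\varepsilon+w$ has the same meaning in $\bH(\bT)$ as in $\bG(\bT)$.

\subsection{A substitute for the exponential map}\label{subsec:exp}

\begin{lemma}\label{lem:e}
There is a morphism of superschemes $e_{\bG}:\Pi\g\to\bG$ with $e_{\bG}(0)=1$,
such that $e_{\bG}(z)=\varepsilon+z$ whenever $\bT$ is of first order and
$z\in\g\ot\bT_1$.
\end{lemma}

\begin{proof}
Take a basis $v_1,\dots,v_n$ of $\g$. For an arbitrary superalgebra $\bT$ and
$\theta\in\bT_1$, the map
$\varepsilon+v_i\theta:c\mapsto\varepsilon(c)+v_i(c)\theta$ belongs to
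$\bG(\bT)$, since $\theta^2=0$. Using the product of $\bG(\bT)$, put
\[
e_{\bG}\Big(\sum_i v_i\ot\theta_i\Big)
=(\varepsilon+v_1\theta_1)\cdots(\varepsilon+v_n\theta_n).
\]
This is natural in $\bT$, and it has the required properties by
\eqref{eq:rules}.
\end{proof}

\section{The quotient and its properties}\label{sec:main}

From now on $\bH=\Spec\bD$ is a closed sub-supergroup of $\bG$, with associated
algebraic group $H=\Spec D$. We fix morphisms $e_{\bG}$ and $e_{\bH}$ as in
Lemma \ref{lem:e}. No equivariance or compatibility is required of them.

\subsection{The key factorization}\label{subsec:key}
We start from the following classical theorem; see \cite[III, \S3, 5.4]{DG} and
\cite[Part I, 5.6--5.7]{J}. The faisceau $G\tilde{/}H$ is represented by an
algebraic scheme $G/H$, and the morphism $\pi:G\to G/H$ is affine and fppf. In
particular, $H$-invariant morphisms from $G$ factor uniquely through $\pi$, and
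for each algebra $R$ the non-empty fibers of $G(R)\to(G/H)(R)$ are the cosets
$xH(R)$.

For an open subset $V\subset|G/H|$, let $\bG_V$ be the open sub-superscheme of
$\bG$ with underlying set $\pi^{-1}(V)$. It is stable under right multiplication
by $\bH$, because $\bG\times\bH\to\bG$ has the same underlying continuous map as
$G\times H\to G$.

Sending $x\in G(R)$ to $\Ad(x)(\h\ot R)$ defines a morphism from $G$ to a
Grassmannian of the vector space $\g$. It is $H$-invariant, so it factors
through $\pi$. Pulling back the tautological sequence, we obtain an exact
sequence
\begin{equation}\label{eq:LN}
0\to\cL\to\g\ot\cO_{G/H}\to\cN\to0
\end{equation}
of locally free sheaves on $G/H$, such that the pullback of $\cL$ along
$\pi(x):\Spec R\to G/H$ is $\Ad(x)(\h\ot R)$.

Fix an affine open subscheme $U=\Spec B$ of $G/H$, and write
$X=\pi^{-1}(U)=\Spec A$ for its inverse image in $G$. The $B$-module $\cN(U)$ is
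projective, so we may choose a submodule $M$ with
\begin{equation}\label{eq:M}
\g\ot B=M\oplus\cL(U).
\end{equation}
For any $\bT$ and any $x\in X(\bT)=X(\bT_0)$, tensoring \eqref{eq:M} with
$\bT_1$ along $\pi(x)$ gives
\begin{equation}\label{eq:sum}
\g\ot\bT_1=(M\ot_{\pi(x)}\bT_1)\oplus\Ad(x)(\h\ot\bT_1).
\end{equation}
Define
\[ \bY=\Pi M,\qquad \bE=(\bY\times_UX)\times\Pi\h. \]
Then $\bE=\Pi\big((M\ot_BA)\oplus(\h\ot A)\big)$ is affine, algebraic and split.
Its $\bT$-points are the triples $(v,x,w)$ with
\[
x\in X(\bT),\qquad v\in M\ot_{\pi(x)}\bT_1\subset\g\ot\bT_1,\qquad
w\in\h\ot\bT_1.
\]

\begin{prop}\label{prop:key}
The formula
\[ \mu(v,x,w)=e_{\bG}(v)\,x\,e_{\bH}(w) \]
defines an isomorphism $\mu:\bE\to\bG_U$ of superschemes.
\end{prop}

\begin{proof}
The formula defines a morphism $\bE\to\bG$. On the associated schemes, where
$v=w=0$, it is the inclusion $X\subset G$. Hence it maps into $\bG_U$.

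Let $\bT$ be of first order. The point \eqref{eq:semidirect} agrees with $x$
modulo the nilpotent ideal $\bT_1$, so it lies in $\bG_U(\bT)$ exactly when
$x\in X(\bT)$. By Lemma \ref{lem:e} and \eqref{eq:rules},
\[ \mu(v,x,w)=\big(\varepsilon+v+\Ad(x)w\big)\,x. \]
It follows from \eqref{eq:sum} that $\bE(\bT)\to\bG_U(\bT)$ is bijective. Now
apply Lemma \ref{lem:criterion}.
\end{proof}

As a special case we recover the tensor product decomposition of \cite{M1} for
algebraic supergroups.

\begin{corollary}\label{cor:H}
For every superalgebra $\bT$, each element of $\bH(\bT)$ is uniquely of the form
$h\,e_{\bH}(w)$ with $h\in H(\bT)$ and $w\in\h\ot\bT_1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:key} to the pair $\bH\supset\bH$, for which
$U=\Spec\Bbbk$, $X=H$ and $M=0$.
\end{proof}

Proposition \ref{prop:key} also shows that $\bG_U$ is affine, and it allows us
to define a morphism
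\[ p:\bG_U\to\bY,\qquad p\big(\mu(v,x,w)\big)=(v,\pi(x)). \]
On the associated schemes $p$ is $\pi:X\to U$.

\begin{corollary}\label{cor:torsor}
The morphism $p$ is fppf, and $(g,k)\mapsto(g,gk)$ is an isomorphism
$\bG_U\times\bH\simeq\bG_U\times_{\bY}\bG_U$.
\end{corollary}

\begin{proof}
The morphism $p\circ\mu$ is a base change of $X\times\Pi\h\to U$, which
corresponds to the fppf map $B\to A\ot\wedge(\h^*)$. This proves the first
assertion.

Let $g=\mu(v,x,w)\in\bG_U(\bT)$, with $\bT$ arbitrary. By Corollary \ref{cor:H},
\[
g\,\bH(\bT)=e_{\bG}(v)\,x\,\bH(\bT)
=\{\,\mu(v,xh,w')\mid h\in H(\bT),\ w'\in\h\ot\bT_1\,\}.
\]
Since $xH(\bT)$ is the fiber of $\pi$ through $x$, the last set is the fiber of
$p$ through $g$. This is the second assertion, read on $\bT$-points.
\end{proof}

\subsection{The main theorem}\label{subsec:main}
For $V\subset|G/H|$ open, let $\cF(V)$ be the superalgebra of $\bH$-invariant
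functions on $\bG_V$. By this we mean the equalizer of the two maps
\[ \cO(\bG_V)\rightrightarrows\cO(\bG_V\times\bH) \]
given by the action and the projection. Being an equalizer of morphisms of
sheaves, $\cF$ is a subsheaf of $\pi_*\cO_{\bG}$, and it depends on no choice.
If $U$ is affine, then so is $\bG_U$, and $\cF(U)$ is the superalgebra
$\cO_{\bG}(\pi^{-1}(U))^{co\bD}$ of $\bD$-coinvariants.

Put $\z=(\g/\h)^*\subset\g^*$. The right co-adjoint action of $H$ makes $\z$ a
left $D$-comodule. The sections over $V$ of the co-tensor product
$\pi_*\cO_G\,\square_D\,\z$ are the $\z$-valued regular functions $t$ on
$\pi^{-1}(V)\subset G$ which satisfy $t(xh)=t(x)\circ\Ad(h)$ for all points $x$
of $\pi^{-1}(V)$ and $h$ of $H$.

Parts 1 and 2 below give \cite[Theorem 4.12]{MT}, and Part 3 is
\cite[Remark 4.13]{MT}.

\begin{theorem}\label{thm:main}
Let $\bQ$ be the super-ringed space $(|G/H|,\cF)$.
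\begin{itemize}
\item[(1)] $\bQ$ is an algebraic, hence Noetherian, superscheme. For each affine
open $U\subset G/H$, its open sub-superscheme $(U,\cF|_U)$ is the Noetherian
affine superscheme
\[ \Spec\big(\cO_{\bG}(\pi^{-1}(U))^{co\bD}\big). \]
Moreover, $\bQ$ is the unique superscheme on $|G/H|$ obtained by gluing these
along the restriction maps.
\item[(2)] The inclusion $\cF\subset\pi_*\cO_{\bG}$ defines an affine fppf
morphism $q:\bG\to\bQ$. With this morphism, $\bQ$ represents the faisceau
$\bG\tilde{/}\bH$ as well as the faisceau dur $\bG\tilde{\tilde{/}}\bH$. It is
also the quotient superscheme $\bG/\bH$, that is, the co-equalizer of
$\bG\times\bH\rightrightarrows\bG$ among superschemes.
\item[(3)] Over each affine open subset of $G/H$, the sheaf $\cF$ is isomorphic
to $\wedge_{\cO_{G/H}}(\pi_*\cO_G\,\square_D\,\z)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Given $U$, construct $p:\bG_U\to\bY$ as above; recall that $|\bY|=|U|$. Over
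a principal open subset $U'\subset U$, the morphism $p$ restricts to a
faithfully flat morphism of affine superschemes with source $\bG_{U'}$. By (F2)
and Corollary \ref{cor:torsor}, $p^*$ maps $\cO_{\bY}(U')$ isomorphically onto
$\cF(U')$. Hence
\begin{equation}\label{eq:local}
p^*:\cO_{\bY}\overset{\simeq}{\longrightarrow}\cF|_U.
\end{equation}
Thus $(U,\cF|_U)\simeq\bY$ is affine and algebraic. Being affine, it is the
spectrum of $\cF(U)$. Finitely many $U$ cover $G/H$, so $\bQ$ is an algebraic
superscheme. The uniqueness holds because a sheaf is determined by its sections
and restriction maps on a basis of open sets.

(2) The pair consisting of $\pi$ and $\cF\subset\pi_*\cO_{\bG}$ is a morphism $q$
of super-ringed spaces, which \eqref{eq:local} identifies over $U$ with $p$. By
Corollary \ref{cor:torsor}, $q$ is therefore an affine fppf morphism of
superschemes, and $\bG\times\bH\simeq\bG\times_{\bQ}\bG$; indeed, these
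assertions are local on $\bQ$. The last isomorphism says that $q$ makes
$\bT\mapsto\bG(\bT)/\bH(\bT)$ a sub-functor of $\bQ$.

Given $y\in\bQ(\bT)$, we have $\Spec\bT\times_{\bQ}\bG=\Spec\bT'$ with
$\bT\to\bT'$ fppf, and the image of $y$ in $\bQ(\bT')$ comes from $\bG(\bT')$.
By (F1) and (F3), $\bQ=\bG\tilde{/}\bH$. Equivalently, $q$ is the co-equalizer
of $\bG\times\bH\rightrightarrows\bG$ among faisceaux. It remains so in the full
subcategories of faisceaux dur and of superschemes, since these contain the
whole diagram.

(3) We have $M\simeq\cN(U)$ by \eqref{eq:M}, so \eqref{eq:local} gives
$\cF|_U\simeq\wedge_{\cO_U}(\cN^*|_U)$. By \eqref{eq:LN}, a section of $\cN^*$
over an open set $V$ is a $\g^*$-valued function on $V$ which annihilates $\cL$.
By descent along $\pi$, this is the same as an $H$-invariant $\g^*$-valued
function $s$ on $\pi^{-1}(V)$ such that $s(x)$ annihilates $\Ad(x)\h$ for all
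points $x$. The substitution $t(x)=s(x)\circ\Ad(x)$ turns these two conditions
into $t(xh)=t(x)\circ\Ad(h)$ and $t(x)|_{\h}=0$. Hence
$\cN^*\simeq\pi_*\cO_G\,\square_D\,\z$.
\end{proof}

\subsection{Further consequences}\label{subsec:consequences}
We first recover \cite[Proposition 4.16 (1), (2)]{MT}.

\begin{corollary}\label{cor:affine}
The scheme associated with $\bG/\bH$ is $G/H$, and the two have the same affine
open subsets.
\end{corollary}

\begin{proof}
Reduction modulo $\cI_{\bG}$ gives a morphism $\cF\to\pi_*\cO_G$. Over an affine
open $U$, \eqref{eq:local} identifies it with $\wedge_B(M^*)\to B\subset A$. Its
kernel is therefore $\cI_{\bQ}$, and its image is $\cO_{G/H}$. This proves the
first assertion, and shows that an open subset which is affine in $\bG/\bH$ is
affine in $G/H$. The converse is contained in Theorem \ref{thm:main} (1).
\end{proof}

The next criterion contains Cases (a) and (b) of \cite[Proposition 4.19]{MT}.

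\begin{corollary}\label{cor:split}
If the sequence \eqref{eq:LN} splits, then $\bG/\bH$ is split. This happens when
$\h$ is $G$-stable, and also when $\h$ has an $H$-stable complement in $\g$.
\end{corollary}

\begin{proof}
Given a complement $\cM$ of $\cL$, take $M=\cM(U)$ for every $U$. The morphisms
$\mu$ and $p$ are then compatible with shrinking $U$, so the isomorphisms
\eqref{eq:local} glue to $\wedge_{\cO_{G/H}}(\cM^*)\simeq\cF$.

If $\h$ is $G$-stable, then $\cL=\h\ot\cO_{G/H}$, and any linear complement of
$\h$ yields such an $\cM$. If $\mathfrak{n}$ is an $H$-stable complement of
$\h$, construct $\cM$ from $\mathfrak{n}$ as $\cL$ was constructed from $\h$.
The map $\cM\oplus\cL\to\g\ot\cO_{G/H}$ is then an isomorphism, since it becomes
one after pullback along $\pi$.
\end{proof}

\begin{rem}\label{rem:nonaffine}
The argument also applies to an algebraic supergroup $\bG$ which is not affine.
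The classical theorem recalled in Section \ref{subsec:key} remains true, except
that $\pi$ need not be affine \cite[Section 2.7]{Br}. Three changes are needed.
\begin{itemize}
\item[(i)] In Section \ref{sec:groups}, let $\Spec\bC$ be an affine open
neighborhood of the identity. The first rule in \eqref{eq:rules} holds because
the differential of the product at $(1,1)$ is addition.
\item[(ii)] In Section \ref{subsec:key}, $X$, $\bE$ and $\bG_U$ may fail to be
affine. But $\bE$ is still algebraic and split, which is all that
Lemma \ref{lem:criterion} requires of it, and $X\times\Pi\h\to U$ is still fppf.
\item[(iii)] In the proof of Theorem \ref{thm:main}, apply (F2) and (F3) after
replacing each of $\bG_{U'}$ and $\Spec\bT\times_{\bQ}\bG$ by the disjoint union
of a finite affine open covering.
\end{itemize}
One concludes that $\bQ$ is an algebraic superscheme representing
$\bG\tilde{/}\bH$ and that $q$ is fppf, which recovers
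\cite[Theorem 14.1]{MZ2}.
\end{rem}

\end{document}
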